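# Explicit even unimodular lattices: linear minimum, and families approaching the mass formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Griess's Ypsilanti lattices form a large explicit family of indecomposable even unimodular lattices of rank $n=2^d$, with minimum of order $\sqrt n$. We improve both the minimum and the count, in every large rank divisible by 8. We construct even unimodular lattices of minimum at least $cn$ in deterministic polynomial time. For each $\delta<1$ we construct a polynomial-time family of minimum at least $n^\delta$ containing $n^{((1-\delta^2)/4-\varepsilon)n^2}$ indecomposable isometry classes. As $\delta\to0$, this exponent tends to that of the mass formula. We also sharpen Griess's uniqueness theorem for the Barnes–Wall lattices.

## 1. Introduction

Lattices are positive definite, $\mu(L)=\min\{(x,x):0\ne x\in L\}$, and logarithms are to base 2 unless a base is shown. We use the arXiv numbering of [G1].

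### Previous results

For $8\mid n$, the mass formula shows that there are $2^{(1/4+o(1))n^2\log n}$ even unimodular lattices of rank $n$. Their minimum is at most $2\lfloor n/24\rfloor+2$ [CS]. Conway and Thompson showed that a minimum linear in $n$ occurs [MH], and Bannai showed that almost all the mass comes from lattices with automorphism group $\pm1$ [Bn]. These are averaging arguments, and they produce no particular lattice with a guaranteed minimum.

On the constructive side, the unimodular Barnes–Wall lattices have minimum $\sqrt{n/2}$. Asymptotically good packings can be built in polynomial time from codes [LT], but those lattices are not unimodular. Class field towers also give asymptotically good lattices [LT], but no efficient construction of the towers is known. Answering a question of Peikert and Rosen [PR], Bleher and Chinburg [BC] found generators, in time $(\log n)^{O(1)}$, for fields of degree $n$ and root discriminant $O(n^\varepsilon)$; see also [B+]. A linear minimum by this route needs bounded root discriminant. I know of no earlier polynomial-time construction of unimodular lattices with linear minimum.

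For large explicit families, the best statement I know is Griess's [G1, 3.7, 3.8, 14.26, 14.29]. It asserts $2^{(1/8-\varepsilon)n^2\log n}$ indecomposable classes with minimum of order $\sqrt n$ when $n=2^d$. For general $n$ the constant is $1/32$, with neither indecomposability nor a bound on the minimum.

That count is in error. Each Ypsilanti family lies between a fixed lattice $M$ and $\frac12M$, so it has at most $2^{n^2}$ members. The factor $\log n$ enters in [G1, 14.17] and is absent from 14.16, from which it is deduced. The corrections [G2] do not address this. Our results also exceed the bound as it was stated.

### New results

An *explicit family* has, for each large $n$ divisible by 8, a parameter set $P_n$ and even unimodular lattices $L(\theta)$ of rank $n$, for $\theta\in P_n$. We require that $P_n$ be a product of intervals of integers. Both the endpoints of these intervals and a Gram matrix of $L(\theta)$ must be computable deterministically in time $n^{O(1)}$.

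The family has *entropy at least $H$* if there is $P_n'\subset P_n$, with $|P'_n|=(1-o(1))|P_n|$, such that:

- $L(\theta)$ is indecomposable for all $\theta\in P_n'$;
- no isometry class occurs for more than $2^{-H}|P'_n|$ elements of $P'_n$.

The family then contains at least $2^H$ indecomposable classes.

**Theorem A.** *There is an absolute constant $c>0$ such that, for every fixed prime $p$, there is an explicit family of entropy at least $(\frac18-o(1))n^2\log p$ in which every member has minimum at least $cn/p$.*

**Theorem B.** *Let $0\le\delta<1$ and $\kappa<(1-\delta^2)/4$. There is an explicit family of entropy at least $\kappa n^2\log n$ in which every member has minimum at least $n^\delta$.*

The minimum in Theorem A has the best possible order. Theorem B compares with [G1] as follows.

| | ranks | minimum | supremum of $\kappa$ |
|---|---|---|---|
| [G1], as stated | $2^d$ | order $\sqrt n$ | $1/8$ |
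| [G1], as stated | all | no bound | $1/32$ |
| Theorem B | all | $\sqrt n$ | $3/16$ |
| Theorem B | all | $n^{1/\sqrt2}$ | $1/8$ |
| Theorem B | all | $n^\delta$, $\delta\to0$ | $1/4$ (optimal) |

We do not retain the large 2-groups of isometries of the Ypsilanti lattices. We prove indecomposability for almost all parameters, rather than for all.

Our last result concerns the uniqueness theorem [G1, 3.5], as corrected in [G2]. Its hypotheses (a)–(d) say that $L$ is even of rank $2^d$, has the minimum and discriminant group of $BW_{2^d}$, and contains $L_1\perp L_2$ with each $L_i$ a suitably scaled $BW_{2^{d-1}}$. Its hypotheses (e) and (f) postulate isometries of $L$. We replace these isometries by a count.

**Theorem C.** *Let $d\ge6$. Suppose that $L$ satisfies (a)–(d), and that its projection to $\mathbb QL_i$ is $\operatorname{Aut}(L_i)$-invariant for $i=1,2$. Then $L$ has at most as many minimal vectors as $BW_{2^d}$, with equality if and only if $L\cong BW_{2^d}$.*

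## 2. Preliminaries

Write $\operatorname{vol}L$ for the covolume, $tL=\{tx:x\in L\}$, and $\rho_s(A)=\sum_{x\in A}\exp(-\pi|x|^2/s^2)$. For a lattice $L$ of rank $r$ we use the following facts. The first is the packing bound, the next three are in or follow at once from [Ba], and the last is [RS, Theorem 1.1].

**(F1)** A ball of radius $R$ contains at most $(1+2R/\sqrt{\mu(L)})^r$ points of any coset of $L$.

**(F2)** We have $\rho_s(x+L)\le\rho_s(L)$. Hence $\rho_s(L)\le\rho_s(L\cap W)\,\rho_s(\mathrm{pr}_{W^\perp}L)$ for every subspace $W$ spanned by lattice vectors. Since $\rho_s(\mathbb Z)\le1+s$, a basis with Gram–Schmidt lengths $\ell_j$ gives $\rho_s(L)\le\prod(1+s/\ell_j)$.

**(F3)** $\rho_{1/s}(L^*)=s^{-r}\operatorname{vol}(L)\rho_s(L)$.

**(F4)** If $L$ is unimodular, it contains $r$ independent vectors of length at most $r$.

**(F5)** If $L$ is integral, it has at most $2\binom{r+2t-2}{2t-1}\le2r^{2t}$ vectors of norm $t$.

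Let $w$ be a power of a prime $p\equiv1\pmod4$. Write $\langle1/w\rangle^r$ for $(\mathbb Z/w)^r$ with the form $x\cdot y/w\in\mathbb Q/\mathbb Z$. As $-1$ is a square modulo $w$, any two copies of this form are anti-isometric. Diagonalization and Hensel lifting give an anti-isometry in time polynomial in $p$ and the input size. Recall also that a unimodular $\mathbb Z_p$-lattice of square determinant has an orthonormal basis.

Griess glues two blocks. We glue a chain of them.

Let $B_1,\dots,B_k$ be integral lattices spanning orthogonal spaces $V_i$. Suppose that $B_i^*/B_i=A_i^-\oplus A_i^+$, with summands of coprime orders, and that $A_1^-=A_k^+=0$. Write $v^\pm$ for the components of the class of $v\in B_i^*$. Given anti-isometries $\varphi_i:A_i^+\to A_{i+1}^-$, put
$$L=\Big\{(v_i)\in\bigoplus B_i^*:\ \varphi_i(v_i^+)=v_{i+1}^-\text{ for }i<k\Big\},$$
$$G_i=\{v\in B_i^*:v^-=0\},\qquad H_i=\{v\in B_i^*:v^+=0\}=G_i^*,$$
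$$N_i=L\cap(V_1+\dots+V_i)^\perp .$$

**Lemma 1.** *The lattice $L$ is unimodular, $L\cap V_i=B_i$, and $\mu(L)\ge\min_i\mu(G_i)$. Moreover $H_{i+1}\subset N_i^*$ and $\operatorname{vol}N_i=|A_i^+|^{1/2}$.*

*Proof.* The contributions of $A_i^+$ and $A_{i+1}^-$ to an inner product cancel modulo $\mathbb Z$, so $L$ is integral. It contains $\bigoplus B_i$ with index $\prod|A_i^+|=\prod\operatorname{vol}B_i$, so it is unimodular. Clearly $L\cap V_i=B_i$. The first nonzero component of a vector of $L$ lies in some $G_i$, which gives the bound on $\mu(L)$.

The projection of $N_i$ to $V_{i+1}$ has image $G_{i+1}$ and kernel $N_{i+1}$. This gives the last two claims, because $\operatorname{vol}G_j=(|A_j^-|/|A_j^+|)^{1/2}$. ∎

## 3. Unimodular lattices with linear minimum

We first construct fields of bounded root discriminant in time polynomial in the degree. A class field tower is needed only in doubly logarithmic degree, where exhaustive search is affordable. Two multiquadratic extensions then do the rest. Multiquadratic extensions are also the tool in [BC, B+].

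A field is represented by a multiplication table for its ring of integers. We use standard deterministic algorithms [Le, BL]:

- polynomials over number fields can be factored in polynomial time;
- a rational prime $p$ can be decomposed in time polynomial in $p$ and the input size;
- the maximal order can be found in polynomial time from an order and the primes dividing its discriminant.

We also use that closest vectors in rank $m$ can be found deterministically in time $2^{O(m)}$ times a polynomial in the input size [MV].

Call a totally real field of degree $m$ *$(e,f)$-good* if its different divides the integer $e$ and it has at least $m/f$ primes above 3.

**Lemma 2.** *There is an integer $D$ such that $(D,1)$-good fields exist in every degree $2^j$.*

*Proof.* This is the usual Golod–Shafarevich argument [NSW, Ch. X]. Let $D$ be a product of ten distinct primes congruent to 1 modulo 12. Let $G$ be the Galois group of the maximal unramified, totally real pro-2 extension of $\mathbb Q(\sqrt D)$ in which both primes above 3 split completely.

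The square roots of the ten primes show that $G$ has generator rank $g\ge9$. Shafarevich's bound gives relation rank at most $g+4\le g^2/4$. Hence $G$ is infinite and has open subgroups of every 2-power index. Their fixed fields have different $(\sqrt D)$, and 3 splits completely in them. ∎

**Lemma 3.** *Fix $e$ and $f$. Given an $(e,f)$-good field $K$ of degree $m$ and an integer $0\le s\le m/f$, one can compute a $(12e,4f)$-good field of degree $2^sm$. The time is $2^{O(m)}$ times a polynomial in the input size.*

*Proof.* Let $\mathcal V\subset K^\times/K^{\times2}$ consist of the classes of totally positive elements having even valuation at every prime not above 3. Let $S$ be the set of primes above 3. The $S$-units span a subspace of $K^\times/K^{\times2}$ of dimension $m+|S|$, and total positivity imposes $m$ linear conditions. So $\dim\mathcal V\ge|S|\ge s$.

*Small representatives.* Let $u$ represent a class of $\mathcal V$, and write $(u)=\mathfrak a^2\mathfrak b$ with $\mathfrak b\mid3$. The lattice
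$$\{(\sqrt{\iota u}\ \iota x)_{\iota:K\to\mathbb R}:x\in\mathfrak a^{-1}\}$$
has covolume $(N\mathfrak b\cdot\operatorname{disc}K)^{1/2}\le(3e)^{m/2}$. By Minkowski's theorem, the class contains an algebraic integer $ux^2$ with all conjugates in $(0,3e]$.

*Finding them.* For the trace form, nonzero elements of $\mathcal O_K$ have length at least $\sqrt m$, by the arithmetic–geometric mean inequality. So an integer with all conjugates in $(0,3e]$ is the unique shortest vector in its class modulo $(6e+1)\mathcal O_K$. We therefore list all such integers with $(6e+1)^m$ closest vector computations.

Their norms are at most $(3e)^m$, so we can factor them and test membership in $\mathcal V$ within the time bound. Choose independent classes $u_1,\dots,u_s$ greedily. Each independence test checks whether one of at most $2^s$ products is a square.

*The extension.* The field $K'=K(\sqrt{u_1},\dots,\sqrt{u_s})$ is totally real of degree $2^sm$. Each quadratic subextension has relative discriminant dividing 12. By the conductor–discriminant formula, the relative discriminant of $K'/K$ divides $12^{2^s}$. The relative different is Galois invariant, so its $2^s$-th power is generated by that discriminant. Thus the relative different divides 12.

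For $\mathfrak p\mid3$, the group $K_{\mathfrak p}^\times/K_{\mathfrak p}^{\times2}$ has order 4. So at least $2^s/4$ primes of $K'$ lie over $\mathfrak p$, and $K'$ is $(12e,4f)$-good.

Finally, every prime dividing the discriminant of $\mathcal O_K[\sqrt{u_1},\dots,\sqrt{u_s}]$ divides $2e\prod N(u_j)$. These primes are known, so we can compute $\mathcal O_{K'}$. ∎

**Proposition 4.** *For $N=2^\nu$, one can compute in time $N^{O(1)}$ a totally real field of degree $N$ whose different divides $144D$.*

*Proof.* We may assume that $\nu$ is large. Choose powers of two $m_1\in[4\nu,8\nu)$ and $m_0\in[\log m_1,2\log m_1)$.

By Minkowski's second theorem, a $(D,1)$-good field of degree $m_0$ has $m_0$ independent integers of length $2^{O(m_0)}$. Some combination of them with coefficients in $[0,m_0^2]$ separates the embeddings. Its minimal polynomial has coefficients of size $2^{O(m_0^2)}$. So exhaustive search, with discriminants factored by trial division, finds such a field in time $2^{O(m_0^3)}$. This is $N^{o(1)}$, since $m_0=O(\log\log N)$.

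Apply Lemma 3 with $s=\log(m_1/m_0)\le m_0$ to get a $(12D,4)$-good field of degree $m_1$. Apply it again with $s=\nu-\log m_1\le m_1/4$. The time is polynomial in $N$ because $2^{O(m_1)}=N^{O(1)}$. ∎

**Proposition 5.** *There is $c_1>0$ such that, for every $n\ge1$, one can compute in time $n^{O(1)}$ a unimodular lattice $\Lambda_n$ of rank $n$ with $\mu(\Lambda_n)\ge c_1n$.*

*Proof.* Let $\mathcal O$ be the ring of integers from Proposition 4, with its trace form, and put $e=144D$. Then $e\mathcal O^*\subset\mathcal O$, so $\mu(\mathcal O^*)\ge N/e^2$. Writing $e-1$ as a sum of four squares gives $J\in M_4(\mathbb Z)$ with $J^TJ=(e-1)I$. Consider
$$\{(x,y)\in(\mathcal O^*)^4\perp(\mathcal O^*)^4:\ y-Jx\in\mathcal O^4\}.$$
This lattice has covolume 1. Its inner products are congruent modulo $\mathbb Z$ to $e(x,x')\in\mathbb Z$, so it is unimodular. Using $\mathbb Z^w$ for $w<8$, we get for every power of two $w$ a unimodular lattice $U_w$ of rank $w$ and minimum at least $c_0w$, for an absolute $c_0\in(0,1]$.

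Put $c_1=c_0/200$ and use induction, with $\Lambda_n=\mathbb Z^n$ for $n<4$. For $n\ge4$, choose a power of two $w\in(n/8,n/4]$ and a multiple $m$ of $w$ in $[n/2,3n/4]$. Let $U$ be the orthogonal sum of $m/w$ copies of $U_w$. Put $r=n-m$, so that $n/4\le r\le m$.

Take an orthonormal basis of $U\otimes\mathbb Z_5$. Let $B_1\subset U$ consist of the vectors whose first $r$ coordinates are divisible by 5, and let $B_2=5\Lambda_r$. Both have discriminant form $\langle1/25\rangle^r$. Glue them by Lemma 1 to get $\Lambda_n$. Here $G_1\subset\frac15U$ and $G_2=5\Lambda_r$, so
$$\mu(\Lambda_n)\ge\min(c_0n/200,\ 25c_1n/4)= c_1n .$$
The recursion has depth $O(\log n)$, and each step adds polynomially many bits to the Gram matrix. ∎

## 4. Evenness, indecomposability, and Theorem A

Let $8\mid n$. An odd unimodular lattice $L$ of rank $n$ has an even unimodular neighbour, which contains the even sublattice of $L$ with index 2 [CS]. It is computable by linear algebra. Call it $L^{\rm ev}$, and put $L^{\rm ev}=L$ if $L$ is even. Then $\mu(L^{\rm ev})\ge\mu(L)/4$. Each class $L^{\rm ev}$ comes from at most $2^{n+2}$ classes $L$, since a lattice has fewer than $2^n$ sublattices of index 2.

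Now let $L$ be even unimodular of rank $n=2m$, and fix a prime $p$. The quadratic form $(x,x)/2$ on $L/pL$ is split, and we compute a hyperbolic basis. The graph of an alternating $m\times m$ matrix $A$ over $\mathbb F_p$ is then a maximal totally singular subspace. Let $C_A\subset L$ be its preimage. As is well known, $L_A=p^{-1/2}C_A$ is even unimodular. Clearly $\mu(L_A)\ge\mu(L)/p$.

**Lemma 6.** *The following hold, with constants depending only on $p$.*

1. *For fixed $L$, each isometry class occurs as $L_A$ for at most $n^{O(n)}$ matrices $A$.*
2. *For fixed $L$, the lattice $L_A$ is indecomposable for all but a fraction $2^{-\Omega(n)}$ of the matrices $A$.*
3. *Each class occurs as some $L_A$ for at most $p^{n^2}$ classes $L$.*

*Proof.* (1) An isometry $L'\to L_A$, multiplied by $\sqrt p$, is a vector of norm $pn$ in the integral lattice $\operatorname{Hom}(L',L)\cong L'\otimes L$ of rank $n^2$. Its image is $C_A$, so it determines $A$. Apply (F5).

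(2) Suppose that $C_A=C'\perp C''$, where $C'$ has rank $r$ with $0<r\le m$. Then $p^{-1/2}C'$ is even unimodular, so $r=2j$ is even and $\operatorname{vol}C'=p^j$. Let $\pi$ be the orthogonal projection onto the span of $C'$. Since $pL\subset C_A$, the map $p\pi$ lies in $\operatorname{End}(L)\cong L\otimes L$, where it has norm $p^2r$. By (F5) there are $n^{O(j)}$ possibilities for $\pi$.

Fix $\pi$ and put $S=L\cap\operatorname{im}\pi$. Then $pS\subset C'\subset S$ and $[C':pS]=p^j\operatorname{vol}S\ge p^j$. So the graph of $A$ contains one of the at most $4p^{j^2}$ subspaces of dimension $j$ of $S/pS$.

Containing a given such subspace is either impossible or imposes $jm-j(j+1)/2$ independent affine conditions on $A$. Hence the fraction of decomposable $L_A$ is at most
$$\sum_{1\le j\le m/2}n^{O(j)}p^{-j(m-3j/2-1/2)}=2^{-\Omega(n)}.$$

(3) We have $pL_A\subset\sqrt p\,L\subset L_A$, and $L_A/pL_A$ has at most $p^{n^2}$ subspaces. ∎

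**Proof of Theorem A.** Take the lattices $(\Lambda_n^{\rm ev})_A$. All have minimum at least $c_1n/(4p)$. There are $p^{n^2/8-n/4}$ parameters $A$, and parts (1) and (2) of Lemma 6 give the entropy. ∎

## 5. The construction for Theorem B

We build a chain of $k$ blocks of rank $b$ whose glue groups grow along the chain. Each $G_i$ is made to resemble a fixed dense lattice. Large glue groups leave many ways of doing so.

Fix a rational $\tau\in(0,1)$, and put $\gamma=1-\tau$ and $a=\lceil40/\tau\rceil$. Fix an integer $k>a+4$ with $5/k<\gamma$. In Sections 5 and 6, $b$ is sufficiently large in terms of $\tau$ and $k$, and $d=b-1$. **Constants in $O(\cdot)$ may depend on $\tau$, but not on $k$ or $b$.** The standard basis of $\mathbb R^b$ is $e_1,\dots,e_b$.

### 5.1 Rounding to a primitive sublattice

The proof of the next lemma follows a familiar approach to extended gcd problems [St].

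**Lemma 7.** *Let $p\in\{5,13\}$. Let $\Omega\subset\mathbb Q^b$ be a lattice with $\Omega\otimes\mathbb Z_p=\mathbb Z_p^b$ and $\operatorname{vol}\Omega\ge2^{-b^2}$, given by a basis of vectors of length at most $\eta\le2^b$. Let $y_1,\dots,y_d\in\mathbb Q^b$ have length at most $2^b$. One can compute in polynomial time a basis $z_1,\dots,z_d$ of a primitive sublattice of $\Omega$ such that*
$$|z_j-y_j|\le b^7\eta,\qquad z_j\equiv e_j\pmod{p\mathbb Z_p^b}.$$

*Proof.* Suppose that $z_1,\dots,z_{j-1}$ have been found. The quotient $\bar\Omega$ of $\Omega$ by their span is free of rank at least 2. Round $y_j$ to a vector $z\in\Omega$ with $z\equiv e_j$ and $|z-y_j|\le pb\eta$. The content $g$ of $\bar z$, meaning the gcd of its coordinates, is prime to $p$. If $g=1$, take $z_j=z$.

Otherwise, choose a basis vector $w$ of $\Omega$ whose image in the nonzero free group $\bar\Omega/\mathbb Z(\bar z/g)$ is not divisible by $g$. Then $\bar z$ and $\bar w$ are independent. The gcd $g'$ of the contents of $\bar z$ and $p\bar w$ is a proper divisor of $g$.

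Let $\Delta\neq0$ be the content of $\bar z\wedge p\bar w$. A prime can divide $(\bar z+up\bar w)/g'$ only if it divides $\Delta$, and then for at most one residue class of $u$. By Iwaniec's theorem [Iw], every interval of length $C(\log2\Delta)^2$ contains an integer prime to $\Delta$, where $C$ is absolute. By the Chinese remainder theorem, some $0\le u\le C(\log2\Delta)^2$ therefore makes the content of $\bar z+up\bar w$ equal to $g'$. Find $u$ by trial, replace $z$ by $z+upw$, and repeat.

As long as all vectors involved have length at most $4^b$, Hadamard's inequality bounds their minors in the basis of $\Omega$ by $2^{3b^2}$. So $g,\Delta\le2^{3b^2}$. There are thus $O(b^2)$ rounds, each moving $z$ by $O(b^4\eta)$. The total error is at most $b^7\eta$, which also maintains the length bound. ∎

The Gram matrix of the $z_j$ is congruent to $I$ modulo $p$. Their span $S$ therefore satisfies $\mathbb Z_p^b=(S\otimes\mathbb Z_p)\perp\mathbb Z_pv$ with $(v,v)=1$. Consequently, for a power $w$ of $p$,
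$$(S+w\Omega)\otimes\mathbb Z_p\ \text{ has discriminant form }\langle1/w^2\rangle.\tag{1}$$

### 5.2 Fixed data

Let $p_i=5$ for odd $i$ and $p_i=13$ for even $i$. For $0\le i\le k-2$, let $Q_i$ be the least power of $p_i$ with $Q_i\ge b^{i\tau/2}$. Then $Q_0=1$, and $Q_i\ge b^{20}$ for $i\ge a$. The ratio $T_i=Q_i/Q_{i-1}$ is within a factor 13 of $b^{\tau/2}$. Put
$$R=\lceil b^{\tau/2+2/k}\rceil\le\sqrt b .$$
Choose a prime $q\equiv1\pmod{260}$ with $Q_{k-2}^2/(8b)\le q\le Q_{k-2}^2/(4b)$.

Choose a prime $\ell\in(b,2b)$ and form the standard Reed–Solomon lattice
$$\mathcal K=\Big\{u\in\mathbb Z^d:\ \sum_ju_jj^t\equiv0\pmod\ell\ \text{ for }0\le t<\lfloor d/k\rfloor\Big\}.$$
By the Vandermonde determinant, $\mathcal K$ has index $\ell^{\lfloor d/k\rfloor}$ in $\mathbb Z^d$ and $\mu(\mathcal K)\ge d/k$. It has a basis matrix $\left(\begin{smallmatrix}\ell I&0\\ *&I\end{smallmatrix}\right)$ with entries in $[0,\ell]$. The dual basis $x_1,\dots,x_d$ of $\mathcal K^*\supset\mathbb Z^d$ thus satisfies
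$$|x_j|\le\sqrt b,\qquad\Big|\sum u_jx_j\Big|\ge\frac{|u|}{2b^2}\quad(u\in\mathbb R^d).\tag{2}$$
We regard $\mathbb R^d$ as the span of $e_1,\dots,e_d$ in $\mathbb R^b$.

### 5.3 The lattices $\Gamma_i$ and $H_i$

When $i$ is understood, write $Q=Q_{i-1}$ and $I_i=\{0,1,\dots,\lfloor Qb^{-14}\rfloor\}^b$.

**The lattices $\Gamma_i$, for $a<i\le k-1$.** Put $\Gamma_{a+1}=Q_a\mathbb Z^b$. For larger $i$, take parameters $\alpha_{i1},\dots,\alpha_{id}\in I_i$. Apply Lemma 7 with $p=p_{i-1}$, $\Omega=\mathbb Z^b$, $\eta=1$ and targets $Qe_j+b^9\alpha_{ij}$. Call the output $z'_1,\dots,z'_d$, and set
$$\Gamma_i=\sum_j\mathbb Zz'_j+Q^b\mathbb Z^b .$$
This lattice has covolume $Q^b$, and $|z'_j-Qe_j|\le Qb^{-4}$. Extend the $z'_j$ to a basis of $\Gamma_i$. We see that, in all cases,
$$\Gamma_i\text{ has a computable basis with all Gram–Schmidt lengths in }[Q/2,2Q].\tag{3}$$
Size reduction of the reversed dual basis gives a basis of $\Gamma_i^*$ with lengths at most $2\sqrt b/Q$.

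**The lattices $H_i$, for $a<i\le k-2$.** Take parameters $\beta_{i1},\dots,\beta_{id}\in I_i$. Apply Lemma 7 with $p=p_i$, $\Omega=\Gamma_i^*$, $\eta=b/Q$ and targets
$$y_j=Rx_j+(b^9/Q)\beta_{ij}.$$
The output satisfies
$$|z_j-y_j|\le b^8/Q,\qquad|z_j-Rx_j|\le b^{-4},\qquad|z_j|\le2b.\tag{4}$$
Put
$$S_i=\sum_j\mathbb Zz_j,\qquad H_i=S_i+Q_i^b\,\Gamma_i^* .$$
Then $\operatorname{vol}H_i=T_i^b$, and $S_i$ is primitive in $H_i$.

Let $\Phi:\mathbb R^d\to\mathbb R^b$ be the linear map with $\Phi x_j=z_j$. By (2) and (4), $|\Phi x-Rx|\le2b^{-3/2}|x|$. Hence
$$S_i=\Phi(\mathcal K^*)\supset\Phi(\mathbb Z^d),\qquad\tfrac12R|x|\le|\Phi x|\le2R|x|,\tag{5}$$
and $\operatorname{vol}S_i=(1+o(1))R^d\ell^{-\lfloor d/k\rfloor}$.

The projection of $H_i$ to the line $S_i^\perp$ has spacing $h_i=T_i^b/\operatorname{vol}S_i$. We have $\log_bh_i=-2b/k+b/k+o(b)$, so
$$b^{-2b/k}\le h_i\le1/b.\tag{6}$$

### 5.4 The chain

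The blocks are as follows.

| index | $B_i$ | $A_i^+$ | $H_i=G_i^*$ |
|---|---|---|---|
| $1\le i\le a$ | $Q_{i-1}Q_i\Lambda_b$ | $\langle1/Q_i^2\rangle^b$ | $T_i\Lambda_b$ |
| $a<i\le k-2$ | $\Gamma_i\cap H_i$ | $\langle1/Q_i^{2b}\rangle$ | as in §5.3 |
| $k-1$ | $\sqrt q\,\Gamma_{k-1}$ | $\langle1/q\rangle^b$ | $\sqrt q\,\Gamma_{k-1}^*$ |
| $k$ | $\sqrt q\,\mathbb Z^b$ | $0$ | $q^{-1/2}\mathbb Z^b$ |

To check the second row, localize. The lattice $B_i$ agrees with $\Gamma_i$ at $p_{i-1}$, with $H_i$ at $p_i$, and with $\mathbb Z^b$ at all other primes. Thus (1) gives $A_i^+$. Also $A_i^-=\Gamma_i^*/\Gamma_i$, and $v^-=v+\Gamma_i$ for $v\in H_i$.

In every case $A_{i+1}^-$ is isometric to $A_i^+$. This follows from (1), from $\Lambda_b\otimes\mathbb Z_p\cong\mathbb Z_p^b$ for odd $p$, and from the fact that $q$ is a square at 5 and 13.

For $i\le k-2$ choose $\varphi_i$ by a fixed deterministic rule. When $i\ge a$, let this rule use only $B_i$ and $\Gamma_{i+1}$. In particular, $\varphi_i$ does not depend on the parameters $\beta_{i+1,j}$.

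The last gluing carries further parameters $\xi_1,\dots,\xi_b\in\mathbb F_q^b=A_k^-$. Let $g$ be the product of the reflections in these vectors, where an isotropic vector contributes the identity. Define $\varphi_{k-1}^{-1}$ to be $g$ followed by an anti-isometry $A_k^-\to A_{k-1}^+$ that does not depend on the $\xi_j$.

A random such reflection fixes a given nonzero vector with probability at most $3/q$. It sends the vector to any other given vector with probability at most $q^{1-b}$. Iterating $b$ times gives, for $v\ne0$ and any $v'$,
$$\Pr(gv=v')\le(3/q)^b+2q^{1-b}\le4^bq^{1-b}.\tag{7}$$

Let $\Theta$ be the set of all parameters $\theta=(\alpha,\beta,\xi)$, and let $L(\theta)$ be the resulting unimodular lattice of rank $kb$. For fixed $k$ the numbers $Q_i$ and $q$ are polynomial in $b$, so $L(\theta)$ is computable in polynomial time. Moreover,
$$\log_b|\Theta|\ \ge\sum_{i=a+2}^{k-2}2bd\Big(\frac{(i-1)\tau}2-14\Big)\ \ge\ \Big(\frac{\tau k^2}2-O(k)\Big)b^2.\tag{8}$$

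**Lemma 8.** *For every $\theta\in\Theta$ we have $\mu(L(\theta))\ge b^{\gamma-5/k}$.*

*Proof.* By Lemma 1 it suffices to bound each $\mu(G_i)$. For $i\le a$ we have $\mu(G_i)\ge c_1b/T_i^2$. By (3) and the choice of $q$, both $G_{k-1}=q^{-1/2}\Gamma_{k-1}$ and $G_k$ have minimum at least $b$.

Let $a<i\le k-2$ and $0\ne v\in G_i=H_i^*$. If $v\perp S_i$, then $|v|\ge1/h_i\ge b$. Otherwise $v$ projects to a nonzero vector of $S_i^*$, and (5) gives
$$(v,v)\ge\frac{\mu(\mathcal K)}{4R^2}\ge\frac d{4kR^2}\ge b^{\gamma-5/k}.\qquad∎$$

## 6. Counting isometry classes

We must bound the number of ways in which one lattice can arise from the construction. The key point is that, for most $\theta$, the lattices $N_i^*$ have few short vectors.

Put $\sigma=\sqrt b/R$, so that $1\le\sigma\le\sqrt b$. Write $t_+=\max(t,0)$.

**Lemma 9.** *For uniformly random $\theta\in\Theta$ and $a\le i\le k-3$,*
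$$\mathbb E\,\rho_\sigma(N_i)\le b^{(\gamma k-i)_+\,b/2+O(b)}.$$

*Proof.* For $i\le j\le k$, let $X_j$ be the projection of $N_i$ to $V_{i+1}+\dots+V_j$. Put $W_j=\rho_\sigma(X_j)$. For $c\in A_j^+$, let $w_j(c)$ be the contribution to $W_j$ of the vectors with $v_j^+=c$. Thus $W_i=w_i(0)=1$ and $w_k(0)=\rho_\sigma(N_i)$. By (F2), $w_j(c)\le w_j(0)$. The gluing conditions give
$$w_j(0)=\sum_{v\in H_j}\rho_\sigma(v)\,w_{j-1}(\varphi_{j-1}^{-1}v^-).\tag{9}$$

*Step 1: the total mass.* Let $a<j\le k-2$. The lattice $G_j$ meets $S_j^\perp$ in a lattice of spacing $1/h_j$, and it projects into $\Phi(\mathbb Z^d)^*$. By (F2), (5) and (6),
$$\rho_\sigma(G_j)\le(1+\sigma h_j)(1+2\sigma R)^d\le(3\sqrt b)^b.$$
By (3), the same bound holds for $j=k-1$. The lattice $X_j$ has a filtration with projected quotients $G_{i+1},\dots,G_j$. Since $3^{kb}\le b^b$, we obtain
$$W_j\le b^{(j-i)b/2+b}\qquad(j\le k-1).$$
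Put $Z=b^{(\gamma k-i)_+b/2}$. It follows that
$$Q_j^{-b}W_j\le b^bZ\quad(j\le k-2),\qquad q^{-b/2}W_{k-1}\le b^{O(b)}Z.\tag{10}$$

*Step 2: the blocks $i<j\le k-2$.* Write $Q=Q_{j-1}$. Condition on all parameters except $\beta_{j1},\dots,\beta_{jd}$. This fixes $w_{j-1}$, $\Gamma_j$ and $\varphi_{j-1}$.

Apply (F2) to the lattice $\{x\in X_j:v_j^+=0\}$ and the hyperplane defined by $v_j\in\mathbb RS_j$. This gives
$$w_j(0)\le(1+\sigma/h_j)\sum_{u\in\mathbb Z^d}\rho_\sigma(v_u)\,w_{j-1}(\varphi_{j-1}^{-1}v_u^-),\qquad v_u=\sum_tu_tz_t .$$
By (6), the first factor is at most $b^{3b/k}$. The term $u=0$ of the sum is $w_{j-1}(0)$.

By (2) and (5), $\rho_\sigma(v_u)\le\rho_{b^3}(u)$. So the terms with $|u|>b^4$ contribute at most
$$\exp(-\pi b^2/2)\,(1+2b^3)^b\,w_{j-1}(0)\le w_{j-1}(0).$$

There remain at most $(3b^4)^b$ vectors $u$ with $0<|u|\le b^4$. Fix one of them, and fix a class $c\in\Gamma_j^*/\Gamma_j$. By (4), $|v_u|\le b^6<Q/4$. By (3), the class $c$ contains at most one vector this short. So the event $v_u^-=c$ prescribes $v_u$.

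By (4) again, $|v_u-\sum u_ty_t|\le b^{13}/Q$. Choose $t$ with $u_t\ne0$, and fix all $\beta_{jt'}$ with $t'\ne t$. The event then confines $\beta_{jt}$ to a fixed ball of radius $b^4$. Hence
$$\Pr(v_u^-=c)\le(3b^4)^b/|I_j|\le b^{O(b)}Q^{-b}.$$
The conditional expectation of the remaining terms is therefore at most $b^{O(b)}Q^{-b}W_{j-1}$. With (10), we get
$$\mathbb E\,w_j(0)\le b^{3b/k}\big(2\,\mathbb E\,w_{j-1}(0)+b^{O(b)}Z\big).$$
There are fewer than $k$ such steps, and $k(2b^{3b/k})^k\le b^{4b}$. Thus $\mathbb E\,w_{k-2}(0)\le b^{O(b)}Z$.

*Step 3: the last two blocks.* By (9), (3) and (F2),
$$w_{k-1}(0)\le\rho_\sigma(\sqrt q\,\Gamma_{k-1}^*)\,w_{k-2}(0)\le b^{O(b)}w_{k-2}(0).$$
For $j=k$, average (9) over $\xi$. The vectors with $v^-=0$ contribute $\rho_\sigma(\sqrt q\,\mathbb Z^b)w_{k-1}(0)\le2^bw_{k-1}(0)$. By (7) and (10), the others contribute at most
$$(2\sigma\sqrt q)^b\cdot4^bq^{1-b}\,W_{k-1}\le b^{O(b)}Z.\qquad∎$$

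Call $\theta$ *typical* if, for every $a\le i\le k-3$, the mass $\rho_\sigma(N_i)$ is at most $b^b$ times the bound of Lemma 9. By Markov's inequality, all but a fraction $kb^{-b}$ of the parameters are typical.

**Lemma 10.** *Each isometry class occurs as $L(\theta)$ for at most $b^{(\tau^2k^2/4+O(k))b^2}$ typical $\theta$.*

*Proof.* Fix a lattice $L_0$. For each typical $\theta$ with $L(\theta)\cong L_0$, choose an isometry and use it to transport $V_1,\dots,V_k$ into $L_0\otimes\mathbb R$. We first count the sequences of subspaces that arise, and then the parameters giving one sequence.

*Short vectors.* The spaces $V_1,\dots,V_i$ determine $N_i\subset L_0$. This lattice is integral and has index $|A_i^+|=b^{O(kb)}$ in its dual. By (F1),
$$\#\{v\in N_i^*:|v|\le b^2\}\le b^{O(kb)}.\tag{11}$$

For $a\le i\le k-3$ there is a sharper bound. We have $\operatorname{vol}N_i=Q_i^b\le b^{i\tau b/2+b}$ and $\sigma^{-(k-i)b}\le b^{-\gamma(k-i)b/2+O(b)}$. By (F3) and typicality,
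$$\#\{v\in N_i^*:|v|\le2R\}\le\exp(4\pi b)\,\rho_{1/\sigma}(N_i^*)\le b^{(i-\gamma k)_+\,b/2+O(b)}.\tag{12}$$
Here we used $i\tau-\gamma(k-i)+(\gamma k-i)_+=(i-\gamma k)_+$.

*Sequences of subspaces.* The space $V_{i+1}$ is spanned by $H_{i+1}\subset N_i^*$.

Suppose that $a\le i\le k-3$. Then $V_{i+1}$ is spanned by the $d$ vectors $\Phi e_t$, of length at most $2R$, and one further vector of $H_{i+1}$ of length at most $h_{i+1}+dR\le b^2$. By (11) and (12), the number of choices for $V_{i+1}$ is at most
$$b^{(i-\gamma k)_+\,b^2/2+O(b^2)}.$$

Suppose that $i<a$ or $i=k-2$. Then $H_{i+1}$ contains $b$ independent vectors of length at most $b^2$, by (F4) or (3) respectively. By (11), each of these $a+1$ steps allows $b^{O(kb^2)}$ choices.

The last space $V_k$ is determined by the others. Since $\sum_{i\le k}(i-\gamma k)_+=\tau^2k^2/2+O(k)$, the number of sequences is at most $b^{(\tau^2k^2/4+O(k))b^2}$.

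*Parameters for one sequence.* The sequence determines the isometry class of each $B_i\cong L_0\cap V_i$.

Let $a+2\le i\le k-2$. Then $B_i^*/B_i$ is cyclic, so $\mathbb Z^b$ is the only unimodular overlattice of $B_i$. There are therefore at most $2^bb!$ possibilities for $B_i$ as a sublattice of $\mathbb Z^b$. Each determines $\Gamma_i$ and $H_i$ by localization.

Each $z'_j$ is a vector of $\Gamma_i$ of length at most $2Q$. By (3) and (F1), there are at most $9^b$ such vectors. Each $z_j$ is a vector of $H_i$ of length at most $2b$. By (5), (6) and (F1), the number of these is at most
$$(1+4b/h_i)\,\ell^{\lfloor d/k\rfloor}(1+8b)^d=b^{O(b)}.$$
The vectors $z'_j$ and $z_j$ determine $\alpha_{ij}$ and $\beta_{ij}$, because the rounding errors are less than half the spacing of the targets. So the parameters of block $i$ have $b^{O(b^2)}$ possibilities.

The remaining parameters are the $\beta_{a+1,j}$, the $\alpha_{k-1,j}$ and the $\xi_j$. They take only $b^{O(kb^2)}$ values in total. Thus each sequence comes from at most $b^{O(kb^2)}$ parameters. ∎

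**Proof of Theorem B.** Choose a rational $\gamma\in(\delta,1)$ with $(1-\gamma^2)/4>\kappa$, and put $\tau=1-\gamma$. Take $k$ large, with $\gamma-5/k>\delta$. Given $n$, let $b=\lfloor n/(k+1)\rfloor$. Our family is
$$\big((L(\theta)\perp\Lambda_{n-kb})^{\rm ev}\big)_A ,$$
where $\theta\in\Theta$ and $A$ is as in Section 4 with $p=2$.

This family is explicit. Since $n-kb\ge b$, Lemma 8 and Proposition 5 show that every member has minimum at least $b^{\gamma-5/k}/8\ge n^\delta$.

Let $P_n'$ consist of the pairs $(\theta,A)$ for which $\theta$ is typical and the resulting lattice is indecomposable. By Lemma 6(2), these form a fraction $1-o(1)$ of all pairs.

By Section 4, one output class comes from at most $2^{n^2+n+2}$ classes of lattices $L(\theta)\perp\Lambda_{n-kb}$. Each of these determines the class of $L(\theta)$, by uniqueness of orthogonal decomposition [G1, 5.1]. So (8) and Lemma 10 give entropy at least
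$$\Big(\frac\tau2-\frac{\tau^2}4-O(1/k)\Big)k^2b^2\log b-O(n^2)=\Big(\frac{1-\gamma^2}4-O(1/k)\Big)n^2\log n .$$
For $k$ large enough, this exceeds $\kappa n^2\log n$. ∎

## 7. Proof of Theorem C

Put $m=d-1\ge5$. Let $B=BW_{2^m}$, and let $B'=B[1]\cong\sqrt2B$ be its sultry twist. We use these facts from [G1, §§7–8 and 11].

- The $\operatorname{Aut}(B)$-invariant lattices in $\mathbb QB$ are the rational multiples of $B$ and $B'$.
- $\operatorname{Aut}(B)$ acts absolutely irreducibly on $B/B'$, through $\mathcal G=\Omega^+(2m,2)$.
- The classes of minimal vectors form a single orbit $\Sigma\subset B/B'$, and each such class contains $2^{m+1}$ minimal vectors.
- The stabilizer in $\mathcal G$ of a point of $\Sigma$ is the stabilizer of a maximal totally singular subspace of $\mathbb F_2^{2m}$.

Comparing determinants gives $[L:L_1\perp L_2]=|B/B'|$. So each projection of $L$ is $L_i$ or $L_i[-1]$. If one projection were $L_i$, then $L$ would contain $L_{3-i}[-1]$, whose minimum is too small. Hence $L$ is similar to
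$$L_g=\{(x,y)\in B\perp B:\ y+B'=g(x+B')\}$$
for some $g\in GL(B/B')$. The lattice $L_{\rm id}$ is similar to $BW_{2^d}$ [G1, 7.2].

A minimal vector of $L_g$ has norm $2\mu(B)$. Either one component is zero and the other is minimal in $B'$, or both components are minimal in $B$. If $B$ has $s$ minimal vectors, then $L_g$ therefore has
$$2s+4^{m+1}|\Sigma\cap g^{-1}\Sigma|$$
minimal vectors. This proves the inequality, and shows that equality holds exactly when $g\Sigma=\Sigma$.

Suppose that $g\Sigma=\Sigma$. By the classification of irreducible modules in defining characteristic [Cu], a nontrivial irreducible $\mathcal G$-module in characteristic 2 with a nonzero vector fixed by the above parabolic subgroup is a half-spin module. So $B/B'$ is a half-spin module, and $\Sigma$ is its set of pure spinors. These correspond to one family of maximal totally singular subspaces.

Two distinct elements of $\Sigma$ have their sum in $\Sigma$ exactly when the corresponding subspaces meet in codimension 2 [Ch, Ch. III]. Being linear, $g$ preserves this relation in both directions. Chow's theorem [Co; Pa, Ch. 4] states that, for $m\ge5$, every permutation of the family with this property is induced by an orthogonal transformation. This transformation preserves the family, so it lies in $\mathcal G$.

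As $\Sigma$ spans $B/B'$, it follows that $g$ is induced by an isometry of $B$. Applying that isometry to the first component gives $L_g\cong L_{\rm id}$. Since $L$ has the minimum of $BW_{2^d}$, we conclude that $L\cong BW_{2^d}$. The converse is immediate. ∎

## References

- [Ba] W. Banaszczyk, New bounds in some transference theorems in the geometry of numbers, *Math. Ann.* 296 (1993).
- [Bn] Etsuko Bannai, Positive definite unimodular lattices with trivial automorphism groups, *Mem. Amer. Math. Soc.* 429 (1990).
- [BC] F. Bleher, T. Chinburg, Explicit approximations to class field towers, arXiv:2301.05673.
- [B+] F. Bleher, T. Chinburg, X. Ding, N. Heninger, D. Micciancio, On the radii of Voronoi cells of rings of integers, arXiv:2512.19518.
- [BL] J. Buchmann, H. W. Lenstra, Approximating rings of integers of number fields, *J. Théor. Nombres Bordeaux* 6 (1994).
- [Ch] C. Chevalley, *The Algebraic Theory of Spinors*, 1954.
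- [Co] W.-L. Chow, On the geometry of algebraic homogeneous spaces, *Ann. of Math.* 50 (1949).
- [CS] J. H. Conway, N. J. A. Sloane, *Sphere Packings, Lattices and Groups*, 3rd ed., 1999.
- [Cu] C. W. Curtis, Modular representations of finite groups with split (B,N)-pairs, in *Lecture Notes in Math.* 131 (1970).
- [G1] R. L. Griess, Pieces of $2^d$: existence and uniqueness for Barnes–Wall and Ypsilanti lattices, *Adv. Math.* 196 (2005); arXiv:math/0403480.
- [G2] R. L. Griess, Corrections and additions to "Pieces of $2^d$", arXiv:math/0511277.
- [Iw] H. Iwaniec, On the problem of Jacobsthal, *Demonstratio Math.* 11 (1978).
- [Le] H. W. Lenstra, Algorithms in algebraic number theory, *Bull. Amer. Math. Soc.* 26 (1992).
- [LT] S. Litsyn, M. Tsfasman, Constructive high-dimensional sphere packings, *Duke Math. J.* 54 (1987).
- [MH] J. Milnor, D. Husemoller, *Symmetric Bilinear Forms*, 1973.
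- [MV] D. Micciancio, P. Voulgaris, A deterministic single exponential time algorithm for most lattice problems based on Voronoi cell computations, *SIAM J. Comput.* 42 (2013).
- [NSW] J. Neukirch, A. Schmidt, K. Wingberg, *Cohomology of Number Fields*, 2nd ed., 2008.
- [Pa] M. Pankov, *Grassmannians of Classical Buildings*, 2010.
- [PR] C. Peikert, A. Rosen, Lattices that admit logarithmic worst-case to average-case connection factors, *STOC* 2007.
- [RS] O. Regev, N. Stephens-Davidowitz, A simple proof of a reverse Minkowski theorem for integral lattices, arXiv:2306.03697.
- [St] A. Storjohann, A solution to the extended gcd problem with applications, *ISSAC* 1997.
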